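# Refined Strichartz estimates for the Airy equation with no derivative loss and optimal Morrey exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masaki and Segata proved mixed-norm Strichartz estimates for the Airy equation with data in the spaces $\hat M^\alpha_{\gamma,\delta}$, at the cost of a parameter $\sigma>0$. We remove this loss and determine the best value of each Morrey exponent. For the norms $L^p_xL^q_t$ and $L^p_tL^q_x$, the largest possible $\delta$ is $\min(p,q)$. For $p>4$, the largest possible $\gamma$ is also $\min(p,q)$. Both endpoints are attained, but in general not simultaneously.

## 1. Introduction

Let
$$\|f\|_{\hat M^\alpha_{\gamma,\delta}}=\Big\|\,|I|^{\frac1\gamma-\frac1\alpha}\|\hat f\|_{L^{\gamma'}(I)}\Big\|_{\ell^\delta_I},$$
where $I$ runs over all dyadic intervals. The norm decreases as $\gamma$ or $\delta$ increases. If $\gamma>\alpha$ and $\delta>\alpha'$, the space contains $\hat L^\alpha=\{f:\hat f\in L^{\alpha'}\}$ [9, Appendix A].

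Call $(p,q)$ *admissible* if $4\le p<\infty$, $2<q<\infty$ and $\frac1p+\frac1q<\frac12$. Put
$$\frac1\alpha=\frac2p+\frac1q,\qquad m=\min(p,q),\qquad \bar m=\max(p,q),\qquad \frac1{\gamma_0}=\frac1\alpha-\frac1{\bar m}.$$
Then $\alpha<\gamma_0<m$, $\gamma_0\ge2$ and $\alpha'<m$. We study the estimates
$$\big\||\partial_x|^{\frac2q-\frac1p}e^{-t\partial_x^3}f\big\|_{L^p_xL^q_t}\lesssim\|f\|_{\hat M^\alpha_{\gamma,\delta}},\tag{I}$$
$$\big\||\partial_x|^{\frac1p}e^{-t\partial_x^3}f\big\|_{L^p_tL^q_x}\lesssim\|f\|_{\hat M^\alpha_{\gamma,\delta}}.\tag{II}$$

### Previous results

The unrefined estimates, with data in $\hat L^\alpha$, are due to Grünrock [5] and Masaki–Segata [7]. Define $\delta_*$ by $1/\delta_*=1/2-1/\bar m$, so that $\delta_*<m$. To my knowledge, the best results on (I) and (II) are the following.

- For $p=q$, Masaki and Segata [8, Theorem B.1] proved them with $(\gamma,\delta)=(\gamma_0,\delta_*)$.
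- For $p\ne q$, their results [9, Theorems 1.3 and 1.5] involve a small $\sigma>0$ and have $\delta=\delta_*$. They prove (II) with $\frac1\gamma=\frac1\alpha-\min(\frac1p-\sigma,\frac1q)$. They prove (I) only with the right side replaced by $\||\partial_x|^\sigma f\|_{\hat M^\beta_{\gamma,\delta_*}}$, where $\frac1\beta=\frac1\alpha+\sigma$ and $\frac1\gamma=\frac1\beta-\min(\frac1p,\frac1q-\sigma)$. The case $\sigma=0$ is left open in [9, Remark 2.2]. When $p=4$ or $\bar m=\infty$, their data spaces are trivial.

For $\alpha=2$ there are refinements of a different, multiplicative type, which keep a power of $\|f\|_{L^2}$ on the right. See Shao [10] and, for $L^p_tL^q_x$, Frank–Sabin [4]. For the Schrödinger equation, the one-dimensional statement of Bégout–Vargas [1, Theorem 1.2] has $p=q=\delta=6$ and $\gamma<3$.

### New results

**Theorem 1 (no loss, optimal $\delta$).** For every admissible $(p,q)$, both (I) and (II) hold with $\gamma=\gamma_0$ and $\delta=\min(p,q)$.

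**Theorem 2 (optimal $\gamma$).** For every admissible $(p,q)$ with $p>4$, there is $\delta_0=\delta_0(p,q)>\alpha'$ such that both (I) and (II) hold with $\gamma=\min(p,q)$ and $\delta=\delta_0$.

**Theorem 3 (sharpness).** Let $(p,q)$ be admissible, $\alpha<\gamma\le\infty$ and $\alpha'<\delta\le\infty$. If (I) or (II) holds, then
$$\delta\le\min(p,q),\qquad\gamma\le\min(p,q),\qquad \Big(\frac1\alpha-\frac1\gamma\Big)^{-1}+\Big(\frac1{\alpha'}-\frac1\delta\Big)^{-1}\ge p.$$

The third condition excludes $\gamma=\delta=m$ when $p\ge q$ and $\alpha>2$. So Theorems 1 and 2 cannot in general be merged. The table compares the pairs $(\gamma,\delta)$ in two cases with $\alpha=2$.

| Norm | Previously | Theorem 1 | Theorem 2 |
|---|---|---|---|
| $L^6_{t,x}$ | $(3,3)$ | $(3,6)$ | $(6,\delta_0)$ |
| $L^5_xL^{10}_t$ | $\gamma<\frac52$, $\delta=\frac52$, loss $\sigma>0$ | $(\frac52,5)$ | $(5,\delta_0)$ |

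Our upper bounds use only the intervals $I$ with $\operatorname{dist}(I,0)\ge|I|$. On these intervals $|I|^\sigma\le|\xi|^\sigma$. Since the exponents in [9] satisfy $\gamma\le\gamma_0$ and $\delta_*<m$, Theorem 1 contains both refined Strichartz estimates of [9].

We do not determine the full joint range of $(\gamma,\delta)$. We also do not treat $q=\infty$, or Theorem 2 at $p=4$.

### Method

The loss in [9] comes from almost orthogonality for the Whitney decomposition of Tao–Vargas–Vega [12]. We replace orthogonality by a pointwise stopping-time inequality. It is in the spirit of the broad–narrow argument of Bourgain–Guth [3], but has no loss across scales.

Theorem 2 also uses the sparse-ball idea behind Tao's $\varepsilon$-removal lemma [11]. We choose the balls by a maximization argument and apply Selberg's inequality from the large sieve. This reaches the endpoint $\gamma=m$.

## 2. Set-up

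We treat both estimates together, setting
$$\begin{aligned}\text{(I):}\quad&z=(t,x),&&\Gamma(\xi)=(\xi^3,\xi),&&s=\tfrac2q-\tfrac1p,\\ \text{(II):}\quad&z=(x,t),&&\Gamma(\xi)=(\xi,\xi^3),&&s=\tfrac1p.\end{aligned}$$
Write $L^PL^Q=L^P_{z_2}L^Q_{z_1}$, $X=L^pL^q$, $Y=L^{p/2}L^{q/2}$, and
$$Eg(z)=\int e^{iz\cdot\Gamma(\xi)}g(\xi)\,d\xi,\qquad Ug=E(|\xi|^sg).$$

The only dispersive estimates that we quote are
$$\|Ug\|_{L^pL^q}\lesssim\|g\|_2\qquad\text{for }(p,q)=(\infty,2)\text{ and }(4,\infty),\tag{2.1}$$
with the corresponding values of $s$. These are $L^2$ conservation, Kato smoothing, the $L^4_tL^\infty_x$ estimate and the Kenig–Ruiz estimate; see [6].

For $P,Q\ge1$, Minkowski's inequality gives
$$\big\|\sup_n|F_n|\big\|_{L^PL^Q}\le\big\|\,\|F_n\|_{L^PL^Q}\big\|_{\ell^{\min(P,Q)}}.\tag{2.2}$$
For disjoint sets $\Omega_n$ and $\max(P,Q)\le T<\infty$, it also gives
$$\sum_n\|F1_{\Omega_n}\|_{L^PL^Q}^T\le\|F1_{\bigcup\Omega_n}\|_{L^PL^Q}^T.\tag{2.3}$$

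Put $r=\alpha'$ and $Q_n=[2^n,2^{n+1})$. For a dyadic interval $J$, let $\mathcal D_l(J)$ be the set of its dyadic subintervals of length $2^{-l}|J|$. Define
$$[g]_K=|K|^{\frac1\gamma-\frac1\alpha}\|g\|_{L^{\gamma'}(K)},\qquad S_l(J)=\Big(\sum_{K\in\mathcal D_l(J)}[g]_K^\delta\Big)^{1/\delta},\qquad\Lambda_n=\Big(\sum_{l\ge0}S_l(Q_n)^\delta\Big)^{1/\delta}.$$

Since $\Gamma$ is odd, it suffices to prove
$$\|Ug\|_X\lesssim\|(\Lambda_n)\|_{\ell^\delta(\mathbb Z)}\tag{2.4}$$
for $g$ supported in $(0,\infty)$.

We may assume that $g$ is bounded with compact support in $(0,\infty)$. Indeed, $\int_{Q_n}\xi^s|g|\lesssim2^{n(s+1/\alpha)}\Lambda_n$ and $s+1/\alpha>0$. So if the right side of (2.4) is finite, $Ug$ is the distributional limit of the images of truncations of $g$, and the bound passes to the limit.

Replacing $g$ by $g(2^n\cdot)$ multiplies both sides of (2.4) by $2^{-n/r}$. The $Y$-norm of a product $Ug_1\,Ug_2$ scales by the square of this factor.

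## 3. A lossless reduction to bilinear estimates

A *configuration* consists of intervals $J,J'$, an integer $k$, a family $\mathcal I$ and a number $N$, of one of two types.

- **Whitney type.** The intervals $J,J'\subset Q_0$ are dyadic, $|J|=|J'|$, and $|J|\le\operatorname{dist}(J,J')\le2|J|$. Here $k\ge0$, $\mathcal I=\mathcal D_k(J)$ and $N=1$. We write $J\sim J'$.
- **Lacunary type.** Here $k\ge2$, $J=Q_{-k}$, $J'=Q_0$, $\mathcal I=\{J\}$ and $N=2^{-k}$.

In both cases $J\subset[N,2N)$, and $\operatorname{dist}(J,J')$ is comparable to $|J'|$. Set
$$B(g_1,g_2)=\max_{I\in\mathcal I}|E(g_11_I)|\;|E(g_21_{J'})|.\tag{3.1}$$

**Proposition 4.** Let $1\le\delta\le m$ and $\varepsilon>0$, and put $w_J=\sum_{l\ge0}2^{-\varepsilon l}S_l(J)$. Suppose that
$$N^s\|B(g,g)\|_Y\lesssim2^{-\varepsilon k}w_Jw_{J'}\tag{3.2}$$
for all configurations and all bounded $g$. Then (2.4) holds.

*Proof.* Write $u_\Omega=U(g1_\Omega)$. The weight $\xi^s$ is comparable to $N^s$ on $J$ and to $1$ on $J'$. Hence (3.2) gives
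$$\big\|\max_{I\in\mathcal I}|u_I||u_{J'}|\big\|_Y\lesssim2^{-\varepsilon k}w_Jw_{J'}.\tag{3.3}$$
For fixed $l$, the families $\mathcal D_l(J)$ are pairwise disjoint. Therefore
$$\Big(\sum_{J\subset Q_n}w_J^\delta\Big)^{1/\delta}\lesssim\Lambda_n.\tag{3.4}$$

*Step 1: one block.* Fix $z$ with $\lambda:=|u_{Q_0}(z)|>0$. Since $|u_I(z)|\le C_g|I|$, there is a shortest dyadic interval $I\subset Q_0$ with $|u_I(z)|\ge\lambda/10$.

Let $3I$ be its concentric triple. The set $3I\cap Q_0$ is a union of at most six dyadic intervals of length $|I|/2$, and each contributes less than $\lambda/10$. So $|u_{Q_0\setminus3I}(z)|\ge4\lambda/10$, and
$$\lambda^2\le25\,|u_I(z)|\,|u_{Q_0\setminus3I}(z)|.$$

Let $\hat J$ denote the dyadic parent of $J$. The set $Q_0\setminus3I$ is the disjoint union of the sets $Q_0\cap(3\hat J\setminus3J)$ over dyadic $J$ with $I\subset J\subsetneq Q_0$. Each of these sets consists of at most three intervals $J'\sim J$. Thus, at every point,
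$$|u_{Q_0}|^2\le75\sum_{k\ge0}\ \sup_{J\sim J'}\ \max_{I\in\mathcal D_k(J)}|u_I||u_{J'}|.$$
By (2.2), (3.3), Cauchy–Schwarz and (3.4),
$$\|u_{Q_0}\|_X^2\lesssim\sum_{k\ge0}2^{-\varepsilon k}\Big(\sum_{J\sim J'}(w_Jw_{J'})^{m/2}\Big)^{2/m}\lesssim\Lambda_0^2.$$
By scaling, $\|u_{Q_n}\|_X\lesssim\Lambda_n$ for all $n$.

*Step 2: summing the blocks.* For all $n,k\in\mathbb Z$,
$$\|u_{Q_n}u_{Q_{n+k}}\|_Y\lesssim2^{-\varepsilon|k|}\Lambda_n\Lambda_{n+k}.$$
For $|k|\le1$ this follows from Step 1 and Hölder's inequality. For $|k|\ge2$ it follows from the lacunary case of (3.3) and scaling.

Choosing at each point an $n$ that maximizes $|u_{Q_n}|$, we see that
$$|Ug|\le\sum_{k\in\mathbb Z}\sup_n|u_{Q_n}u_{Q_{n+k}}|^{1/2}.$$
By (2.2),
$$\|Ug\|_X\lesssim\sum_k2^{-\varepsilon|k|/2}\Big(\sum_n(\Lambda_n\Lambda_{n+k})^{m/2}\Big)^{1/m}\lesssim\|(\Lambda_n)\|_{\ell^m}\le\|(\Lambda_n)\|_{\ell^\delta}.\qquad\square$$

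## 4. Proof of Theorem 1

Put $\kappa_0=1/\bar m$, $a_0=\gamma_0'$ and $1/\nu=1/p+1/q$. For admissible pairs, $a_0\le2<\nu$.

**Lemma 5.** For admissible $(p,q)$ and every configuration,
$$\|B(g_1,g_2)\|_Y\lesssim N^{\kappa_0-s}|J'|^{-2\kappa_0}\,\big\|\,\|g_1\|_{L^{a_0}(I)}\big\|_{\ell^\nu(\mathcal I)}\,\|g_2\|_{L^{a_0}(J')}.\tag{4.1}$$

*Proof.* We first check (4.1) at four boundary points $(1/p,1/q)$, with all exponents defined by the same formulas.

At $(0,0)$ we have $a_0=1$, $\nu=\infty$ and $\kappa_0=s=0$. The estimate is trivial.

At $(0,\frac12)$ and $(\frac14,0)$ we have $a_0=2$, $\kappa_0=0$ and $\nu=m$. By (2.1), $\|E(g_11_I)\|_X\lesssim N^{-s}\|g_1\|_{L^2(I)}$ and $\|E(g_21_{J'})\|_X\lesssim\|g_2\|_{L^2(J')}$. Now apply Hölder's inequality and (2.2).

At $(\frac14,\frac14)$ we have $a_0=\nu=2$ and $\kappa_0=s=\frac14$. The map $(\xi,\eta)\mapsto(\xi+\eta,\xi^3+\eta^3)$ is injective on $J\times J'$, with Jacobian $3|\xi^2-\eta^2|\gtrsim|J'|$. Plancherel's theorem gives
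$$\|E(g_11_I)E(g_21_{J'})\|_2\lesssim|J'|^{-1/2}\|g_1\|_{L^2(I)}\|g_2\|_{L^2(J')}.$$
Square this and sum over $I$.

The admissible region is covered by the two triangles with vertices $(0,0)$, $(\frac14,\frac14)$ and one of $(0,\frac12)$, $(\frac14,0)$. On each triangle, $1/a_0$, $1/\nu$, $\kappa_0$ and $s$ are affine in $(1/p,1/q)$. Replace the maximum in (3.1) by an arbitrary measurable choice $I=I(z)$. This gives a bilinear operator obeying the four bounds, uniformly in the choice. Bilinear complex interpolation of mixed-norm spaces [2] proves (4.1). $\square$

Now take $\gamma=\gamma_0$ and $\delta=m$, so that $\|g\|_{L^{a_0}(K)}=|K|^{\kappa_0}[g]_K$. Let $\vartheta=1-a_0/\nu\in(0,1)$. Then
$$\big\|\,\|g\|_{L^{a_0}(I)}\big\|_{\ell^\nu(\mathcal I)}\le\|g\|_{L^{a_0}(J)}^{1-\vartheta}\max_{I\in\mathcal I}\|g\|_{L^{a_0}(I)}^\vartheta.$$
For a Whitney configuration, Lemma 5 therefore gives
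$$\|B(g,g)\|_Y\lesssim2^{-\kappa_0\vartheta k}S_0(J)^{1-\vartheta}S_k(J)^\vartheta S_0(J').$$
For a lacunary configuration it gives
$$N^s\|B(g,g)\|_Y\lesssim2^{-2\kappa_0k}S_0(J)S_0(J').$$
Since $S_l(J)\le2^{\varepsilon l}w_J$, the hypothesis (3.2) holds with $\varepsilon=\kappa_0\vartheta/2$. Proposition 4 proves Theorem 1. $\square$

## 5. Proof of Theorem 2

In §§5.1–5.2, $\Gamma$ is any curve whose two components are real polynomials of degree at most three, with
$$|\Gamma|,|\Gamma'|\le C_0\ \text{ on }[0,4],\qquad\max_{[0,4]}|z\cdot\Gamma'|\ge|z|/C_0\ \text{ for all }z\in\mathbb R^2.\tag{5.1}$$
The operator $E$ is its extension operator, acting on bounded functions on $[0,4)$. Constants depend on $\Gamma$ only through $C_0$.

Let $\mathbb E_l$ denote averaging over the dyadic intervals of length $2^{-l}$, and put
$$G_lh=(\mathbb E_l|h|^{m'})^{1/m'}.$$
Fix $b$ with $1\le b<r$. Recall that $r<m$ and $m>2$.

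### 5.1. A Hausdorff–Young inequality on sparse sets

**Lemma 6.** There is $d=d(b,r,m)>0$ with the following property. Let $R=2^l\ge1$, and let $\mathcal Z\subset\mathbb R^2$ satisfy
$$\#\{z'\in\mathcal Z:|z'-z|\le LR\}\le HL^d\qquad(z\in\mathcal Z,\ L\ge1).$$
Then
$$\Big(\sum_{z\in\mathcal Z}\|\mathbb E_l(e^{iz\cdot\Gamma}h)\|_b^m\Big)^{1/m}\lesssim H^{1/m}\|G_lh\|_r.$$

*Proof.* We may assume that $\mathcal Z$ is finite. Choose $n_0\ge1$ with $\frac1{mn_0}\le\frac1b-\frac1r$, and set $d=1/(6n_0)$.

We first show that
$$\|\mathbb E_l(e^{iy\cdot\Gamma})\|_{1}\lesssim\lambda^{-1/3}\qquad\text{if }|y|=\lambda R,\ \lambda\ge1.\tag{5.2}$$
The polynomial $y\cdot\Gamma'$ has degree at most two. By (5.1) and the polynomial sublevel estimate, the set $\Omega=\{|y\cdot\Gamma'|\le\lambda^{-2/3}|y|\}\cap[0,4]$ has measure $O(\lambda^{-1/3})$.

Let $K$ be a dyadic interval of length $1/R$. Then $K\setminus\Omega$ consists of $O(1)$ intervals on which $y\cdot\Gamma'$ is monotone and has modulus at least $\lambda^{1/3}R$. Van der Corput's lemma gives
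$$\Big|\int_Ke^{iy\cdot\Gamma}\Big|\lesssim|K\cap\Omega|+\lambda^{-1/3}R^{-1}.$$
Summing over the $4R$ intervals $K$ proves (5.2).

Define functions on $[0,4)$ by
$$W_z=\sum_{z'\in\mathcal Z}|\mathbb E_l(e^{i(z-z')\cdot\Gamma})|\ge1.$$
Each summand is at most $1$. Grouping the points $z'$ dyadically by $|z-z'|/R$ and using (5.2), we get
$$\|W_z\|_{n_0}\lesssim\sum_{j\ge0}H2^{jd}\,2^{-j/(3n_0)}\lesssim H.\tag{5.3}$$

On each $K$, expanding the square shows that $\mathbb E_l|\sum_zc_ze^{iz\cdot\Gamma}|^2\le\sum_z|c_z|^2W_z$. By duality we obtain Selberg's inequality,
$$\sum_zW_z^{-1}|\mathbb E_l(e^{iz\cdot\Gamma}h)|^2\le\mathbb E_l|h|^2.$$
Also $\sup_z|\mathbb E_l(e^{iz\cdot\Gamma}h)|\le\mathbb E_l|h|$. On each $K$ the weights $W_z^{-1}$ are constants, so they define a measure on $\mathcal Z$. The Riesz–Thorin theorem gives the pointwise bound
$$\Big(\sum_zW_z^{-1}|\mathbb E_l(e^{iz\cdot\Gamma}h)|^m\Big)^{1/m}\le G_lh.\tag{5.4}$$

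By Hölder's inequality and (5.3),
$$\|\mathbb E_l(e^{iz\cdot\Gamma}h)\|_b\lesssim H^{1/m}\|W_z^{-1/m}\mathbb E_l(e^{iz\cdot\Gamma}h)\|_r.$$
Take the $\ell^m$ norm in $z$. Since $r\le m$, Minkowski's inequality and (5.4) finish the proof. $\square$

### 5.2. Self-improvement of bilinear estimates

Let $0<\theta<1$ with $\theta m\ge2$, and put $Y_\theta=L^{\theta p/2}L^{\theta q/2}$.

**Proposition 7.** Let $k\ge0$. Define $B$ by (3.1), where $J'$ and all $I\in\mathcal I$ are unions of dyadic intervals of length $2^{-k}$ in $[0,4)$. Suppose that
$$\|B(g_1,g_2)\|_{Y_\theta}\le A\|g_1\|_b\|g_2\|_b\quad\text{for all }g_1,g_2.\tag{5.5}$$
If $0<\tau\le d/(2\bar m)$, then
$$\|B(g_1,g_2)\|_Y\lesssim A\,2^{4\tau k\bar m/m}\sum_{j\ge0}2^{-(1-\theta)\tau j}\|G_{j+k}g_1\|_r\|G_{j+k}g_2\|_r.$$

*Proof.* Below, $n,n'\in\mathbb N_0^2$ are multi-indices and $D(z,\rho)$ is an open disc.

*Step 1: a local supremum.* Let $B^\sharp(g_1,g_2)(z)=\sup_{|y|\le1}B(g_1,g_2)(z+y)$. Expanding $e^{iy\cdot\Gamma}$ in a power series gives
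$$B^\sharp(g_1,g_2)\le\sum_{n,n'}\frac{B(\Gamma^ng_1,\Gamma^{n'}g_2)}{n!\,n'!}.$$
So $B^\sharp$ satisfies (5.5) with constant $O(A)$.

Fix $g_1,g_2$ such that $F=B(g_1,g_2)$ is not identically zero, and set
$$\Phi(z,\rho)=\|B^\sharp(g_1,g_2)1_{D(z,\rho)}\|_{Y_\theta}.$$
This function is bounded, continuous in $z$, and positive for large $\rho$. Moreover $F(z)\lesssim\Phi(z,1)$.

*Step 2: localization.* Let $\rho=2^j$ with $j\ge0$, and put $R=2^{j+k}$ and $\mathbb E=\mathbb E_{j+k}$. On each dyadic interval $K$ of length $1/R$, with left endpoint $\eta_K$, define
$$\Delta(\eta)=R\,(\Gamma(\eta)-\Gamma(\eta_K))/C_0.$$
Then $|\Delta|\le1$.

Let $|y|\le2\rho$ and $v=C_0y/R$, so that $|v|\le2C_0$. The function $e^{iy\cdot\Gamma}e^{-iv\cdot\Delta}$ is constant on each $K$. Hence, for any union $I$ of such intervals,
$$\begin{aligned}E(g1_I)(z+y)&=\int_Ie^{iy\cdot\Gamma}e^{-iv\cdot\Delta}\,\mathbb E\big(e^{iv\cdot\Delta}e^{iz\cdot\Gamma}g\big)\\&=\sum_{n,n'}\frac{(iv)^n(-iv)^{n'}}{n!\,n'!}\,E\Big(1_I\,\Delta^{n'}\,\mathbb E(e^{iz\cdot\Gamma}\Delta^ng)\Big)(y).\end{aligned}$$
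The coefficients are bounded by $c_nc_{n'}$, where $c_n=(2C_0)^{|n|}/n!$ is summable. Insert this expansion into both factors of $B^\sharp$ and apply Step 1 to each term. We obtain
$$\Phi(z,\rho)\lesssim A\prod_{\iota=1,2}\ \sum_nc_n\|\mathbb E(e^{iz\cdot\Gamma}\Delta^ng_\iota)\|_b.\tag{5.6}$$

*Step 3: choosing the discs.* For each $z$, the sequence $2^{-\tau j}\Phi(z,2^j)$, $j\ge0$, attains a positive maximum. Let $Z_j$ be the closed set of points for which $j$ is a maximizer. These sets cover $\mathbb R^2$.

Fix $j$ and $\rho=2^j$. For $z\in Z_j$ we have $\Phi(z,\rho)>0$ and
$$F(z)\lesssim\rho^{-\tau}\Phi(z,\rho),\qquad\Phi(z,L\rho)\le(2L)^\tau\Phi(z,\rho)\quad(L\ge1).\tag{5.7}$$

Let $\mathcal Z$ be a maximal $2\rho$-separated subset of $Z_j$. Fix $z\in\mathcal Z$ and $L\ge1$. If $z'\in\mathcal Z$ and $|z'-z|\le L\rho$, then
$$\Phi(z,\rho)\le\Phi(z',2L\rho)\le(4L)^\tau\Phi(z',\rho).$$
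The discs $D(z',\rho)$ around these points are disjoint and lie in $D(z,2L\rho)$. By (2.3) and (5.7),
$$\sum_{z'}\Phi(z',\rho)^{\bar m}\le(4L)^{\tau\bar m}\Phi(z,\rho)^{\bar m}.$$
Hence there are at most $(4L)^{2\tau\bar m}$ such points $z'$.

Since $R=2^k\rho$, Lemma 6 applies to $\mathcal Z$ with $H\lesssim2^{2\tau\bar mk}$. Combining it with (5.6) and the inequalities of Cauchy–Schwarz and Minkowski gives
$$\Big(\sum_{z\in\mathcal Z}\Phi(z,\rho)^{m/2}\Big)^{2/m}\lesssim A\,2^{4\tau k\bar m/m}\|G_{j+k}g_1\|_r\|G_{j+k}g_2\|_r.\tag{5.8}$$

*Step 4: summation.* The sets $\Omega_z=Z_j\cap D(z,2\rho)$, $z\in\mathcal Z$, cover $Z_j$. For $y\in\Omega_z$, (5.7) gives
$$F(y)\lesssim\rho^{-\tau}\Phi(z,3\rho)\lesssim\rho^{-\tau}\Phi(z,\rho).$$
Therefore
$$\|F1_{\Omega_z}\|_Y\le\|F1_{\Omega_z}\|_\infty^{1-\theta}\|F1_{\Omega_z}\|_{Y_\theta}^\theta\lesssim\rho^{-(1-\theta)\tau}\Phi(z,\rho).$$
By (2.2), $\|F1_{Z_j}\|_Y$ is at most a constant times $2^{-(1-\theta)\tau j}$ times the left side of (5.8). Summing over $j$ completes the proof. $\square$

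### 5.3. Rescaling

We return to the two curves of §2. Both satisfy (5.1). For $\xi_0\in[1,2)$ and $0<\ell\le1$, put
$$\xi=\xi_0+\ell\eta,\qquad\omega=\ell/\xi_0,\qquad\psi(\eta)=\eta^2+\omega\eta^3/3.$$
Then $z\cdot\Gamma(\xi)=z\cdot\Gamma(\xi_0)+\tilde z\cdot\tilde\Gamma(\eta)$, where
$$\begin{aligned}\text{(I):}\quad&\tilde\Gamma=(\eta+\omega\psi,\ \psi),&&\tilde z=\big(\ell(3\xi_0^2z_1+z_2),\ -\ell^2z_2/\xi_0\big),\\ \text{(II):}\quad&\tilde\Gamma=(\eta,\ \psi),&&\tilde z=\big(\ell(z_1+3\xi_0^2z_2),\ 3\xi_0\ell^2z_2\big).\end{aligned}$$
The curves $\tilde\Gamma$ satisfy (5.1) uniformly, as the constant and linear coefficients of $z\cdot\tilde\Gamma'$ show.

Let $\tilde g(\eta)=g(\xi_0+\ell\eta)$, and let $\tilde E$ and $\tilde B$ be the operators for $\tilde\Gamma$ and the rescaled intervals. Then $|Eg(z)|=\ell|\tilde E\tilde g(\tilde z)|$. Since $\tilde z_2$ depends only on $z_2$,
$$\|Eg\|_X\approx\ell^{1/r}\|\tilde E\tilde g\|_X,\qquad\|B\|_Y\approx\ell^{2/r}\|\tilde B\|_Y,\qquad\|B\|_{Y_\theta}\approx\ell^{2-\frac2{\theta\alpha}}\|\tilde B\|_{Y_\theta}.\tag{5.9}$$

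### 5.4. Conclusion of the proof

Let $p>4$ and $\gamma=m$. Choose $\theta<1$ so close to $1$ that $(\theta p,\theta q)$ is admissible and
$$a_\theta:=(\theta\gamma_0)'<r,\qquad s+(\kappa_0-s)/\theta>0.$$
This is possible because $\gamma_0>\alpha$ and $\kappa_0>0$. At $(\theta p,\theta q)$, the parameters $a_0,\nu,\kappa_0,s$ of Lemma 5 become $a_\theta,\theta\nu,\kappa_0/\theta,s/\theta$. Fix $b$ with $a_\theta<b<\min(r,\theta\nu)$.

For a lacunary configuration, Lemma 5 gives (5.5) with $A=CN^{(\kappa_0-s)/\theta}$.

For a Whitney configuration, rescale with $\ell=|J|$ and $\xi_0=\inf(J\cup J')$. Then $J$ and $J'$ become unit dyadic intervals in $[0,4)$. The powers of $\ell$ in Lemma 5 and (5.9) cancel. Hölder's inequality on the intervals $\tilde I$, which have length $2^{-k}$, then gives
$$\|\tilde B(\tilde g_1,\tilde g_2)\|_{Y_\theta}\lesssim\big\|\,\|\tilde g_1\|_{L^{a_\theta}(\tilde I)}\big\|_{\ell^b}\|\tilde g_2\|_b\le2^{-k(1/a_\theta-1/b)}\|\tilde g_1\|_b\|\tilde g_2\|_b.$$

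Thus in both cases (5.5) holds with $N^sA\lesssim2^{-\varepsilon_0k}$, for some $\varepsilon_0=\varepsilon_0(p,q)>0$. Choose $\tau$ as in Proposition 7 with $4\tau\bar m/m\le\varepsilon_0/2$. Then set
$$\varepsilon=\frac15\min\Big(\frac{\varepsilon_0}2,\ (1-\theta)\tau,\ \frac1r-\frac1m\Big),\qquad\frac1{\delta_0}=\frac1r-\varepsilon,$$
and take $\delta=\delta_0\in(r,m)$.

If $h$ is supported in a dyadic interval $V$ with $2^{-l}\le|V|\le1$, then
$$\|G_lh\|_r\le\|G_lh\|_\delta=2^{\varepsilon l}\Big(\sum_{K\subset V,\ |K|=2^{-l}}[h]_K^\delta\Big)^{1/\delta}.$$
Apply Proposition 7 to $g1_J$ and $g1_{J'}$, rescaled in the Whitney case, and use this bound with $l=j+k$. Rescaling multiplies each $[g]_K$ by $\ell^{-1/r}$, and the two such factors cancel the factor $\ell^{2/r}$ in (5.9).

The sums that appear are $S_{j+k}(J')$ and either $S_{j+k}(J)$ (Whitney) or $S_j(J)$ (lacunary). Each is at most $2^{\varepsilon(j+k)}$ times the corresponding $w$. Hence
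$$N^s\|B(g,g)\|_Y\lesssim2^{-\varepsilon_0k/2}\sum_{j\ge0}2^{-(1-\theta)\tau j}2^{4\varepsilon(j+k)}w_Jw_{J'}\lesssim2^{-\varepsilon k}w_Jw_{J'}.$$
This is (3.2), and Proposition 4 proves Theorem 2. $\square$

## 6. Proof of Theorem 3

Write $\|h\|_M=\|([h]_K)\|_{\ell^\delta}$, where $K$ runs over all dyadic intervals. Put
$$\kappa=\frac1\alpha-\frac1\gamma>0,\qquad\mu=\frac1r-\frac1\delta>0.$$
Below, $c>0$ is a small absolute constant.

**Passage to the parabola.** Let $h$ be bounded with compact support in $[0,\infty)$. Apply the assumed estimate to $g(\xi)=\xi^{-s}h((\xi-1)/\ell)$, with $\ell$ small and dyadic. The intervals containing $Q_0$ contribute a geometric series, so $\|g\|_M\lesssim\ell^{1/r}\|h\|_M$. Let $\ell\to0$. By (5.9) with $\xi_0=1$ and Fatou's lemma,
$$\|\mathcal Ph\|_X\lesssim\|h\|_M,\qquad\text{where }\ \mathcal Ph(z)=\int e^{i(z_1\eta+z_2\eta^2)}h(\eta)\,d\eta.\tag{6.1}$$

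Let $T,L\ge1$ be powers of two, and suppose that $|h|=\sum_{n=0}^{T-1}1_{[nL,nL+1)}$. Sum separately over the lengths $|K|\le1$, $1<|K|\le L$, $L<|K|\le TL$ and $|K|>TL$. Each range gives a geometric series, and we find
$$\|h\|_M\lesssim T^{1/\delta}+T^{1/r}L^{-\kappa}.\tag{6.2}$$

**The condition $\delta\le m$.** We have $|\mathcal P1_{[nL,nL+1)}|\ge\frac12$ on the parallelogram
$$\{|z_2|\le\tfrac12,\ |z_1+2nLz_2|\le\tfrac12\}.$$
Multiplying the $n$-th piece by $e^{-iy_n\cdot(\eta,\eta^2)}$ translates this parallelogram by $y_n$.

If the parallelograms are moved far apart in the $z_1$-direction, the indicator of their union has $X$-norm $T^{1/q}$. If they are moved far apart in the $z_2$-direction, it has norm $T^{1/p}$. The average of $|\sum_n\pm F_n|$ over all signs is at least $\max_n|F_n|$. Averaging (6.1) over signs therefore gives
$$T^{1/m}\lesssim T^{1/\delta}+T^{1/r}L^{-\kappa}.$$
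Letting $L\to\infty$ and then $T\to\infty$ shows that $\delta\le m$.

**The condition $\gamma\le m$.** For $j\in\{1,2\}$ and small $\lambda>0$, let
$$\Omega=\{\eta\in[1,2):\operatorname{dist}(T\eta^j,\mathbb Z)<\lambda\}.$$
Let $e_j$ be the $j$-th coordinate vector. Then $|\mathcal P1_\Omega|\ge|\Omega|/2$ on the discs $D(2\pi nTe_j,c)$, for integers $0\le n\le c/\lambda$. Taking $j=1$ if $m=q$ and $j=2$ otherwise, we get $\|\mathcal P1_\Omega\|_X\gtrsim|\Omega|\lambda^{-1/m}$.

As $T\to\infty$, $|\Omega\cap K|\to2\lambda|K\cap[1,2)|$ for every interval $K$. We already know that $\delta<\infty$, so dominated convergence gives
$$\|1_\Omega\|_M\to(2\lambda)^{1-1/\gamma}\|1_{[1,2)}\|_M<\infty.$$
Thus $\lambda^{1-1/m}\lesssim\lambda^{1-1/\gamma}$. Letting $\lambda\to0$ shows that $\gamma\le m$.

**The third condition.** Take $h=\sum_{n=0}^{T-1}1_{[nL,nL+1)}$. Suppose that
$$|z_1|\le c,\quad\operatorname{dist}(Lz_1,2\pi\mathbb Z)\le\frac cT,\qquad|z_2|\le\frac c{TL},\quad\operatorname{dist}(L^2z_2,2\pi\mathbb Z)\le\frac c{T^2}.$$
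Then $z_1\eta+z_2\eta^2$ lies within $6c$ of $2\pi\mathbb Z$ on the support of $h$, so $|\mathcal Ph(z)|\ge T/2$. These conditions define a product of two sets, of measures $\gtrsim T^{-1}$ and $\gtrsim T^{-3}L^{-1}$. By (6.1) and (6.2),
$$T^{1/r}(TL)^{-1/p}\lesssim T^{1/r}(T^{-\mu}+L^{-\kappa}).$$
Take $L\approx T^{\mu/\kappa}$ and let $T\to\infty$. This gives $1+\mu/\kappa\ge p\mu$, that is, $1/\kappa+1/\mu\ge p$. $\square$

## 7. Two consequences

**Corollary 8.** Theorems 1–3 hold, with the same exponents, for the one-dimensional Schrödinger estimate
$$\|e^{it\partial_x^2}f\|_{L^p_tL^q_x}\lesssim\|f\|_{\hat M^\alpha_{\gamma,\delta}}.$$

*Proof.* The upper bounds follow from (6.1) by reflection and truncation. The necessary conditions were derived from (6.1) alone. $\square$

Next consider the generalized KdV equation
$$\partial_tu+\partial_x^3u=\pm\partial_x(|u|^{2\alpha}u).$$
The Morrey-space theory in [9] requires data in $|\partial_x|^{-\sigma}\hat M^\beta_{\gamma,\delta}$ with $\sigma>0$. We can now take $\sigma=0$.

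**Corollary 9.** Let $5/3<\alpha\le20/9$. Suppose that either

- $\alpha<\gamma\le5\alpha/4$ and $\alpha'<\delta\le5\alpha/2$, or
- $\alpha<\gamma\le5\alpha/2$ and $\delta>\alpha'$ is sufficiently close to $\alpha'$.

Then every real $u_0\in\hat M^\alpha_{\gamma,\delta}$ generates a solution $u\in C(I;\hat M^\alpha_{\gamma,\delta})$ on an open interval $I\ni0$. If $\|u_0\|_{\hat M^\alpha_{\gamma,\delta}}$ is small, one can take $I=\mathbb R$.

*Proof.* Let
$$\|u\|_{Z(I)}=\|u\|_{L^{5\alpha/2}_xL^{5\alpha}_t(I)}+\big\||\partial_x|^{\frac1{2\alpha}}u\big\|_{L^{10\alpha/3}_xL^{5\alpha/2}_t(I)}.$$
We use [9, Lemma 3.1], which states the following for this range of $\alpha$. If $\eta=\|e^{-t\partial_x^3}u_0\|_{Z(I)}$ is sufficiently small, there is a unique solution on $I$ with $\|u\|_{Z(I)}\le2\eta$, and $u-e^{-t\partial_x^3}u_0\in C(I;\hat L^\alpha)$.

Both pairs $(p,q)$ in the definition of $Z$ are admissible, with $p>4$, $m=5\alpha/2$ and $\gamma_0\ge5\alpha/4$. Theorems 1 and 2 give
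$$\|e^{-t\partial_x^3}u_0\|_{Z(\mathbb R)}\lesssim\|u_0\|_{\hat M^\alpha_{\gamma,\delta}}.$$
So $\eta$ is small if $I$ is short or $u_0$ is small. Finally, $\hat L^\alpha$ embeds in $\hat M^\alpha_{\gamma,\delta}$, and the Airy flow is strongly continuous on $\hat M^\alpha_{\gamma,\delta}$ by dominated convergence. $\square$
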